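# Sharp measurement thresholds for compression-based compressed sensing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beygi, Jalali, Maleki and Mitra showed that a signal compressible to $r$ bits can be recovered from about $80r$ Gaussian measurements, using the compression code as a black box. We show that a damped version of their algorithm converges linearly from $(2+\varepsilon)r$ measurements. From $(2e\ln 2+\varepsilon)r\approx 3.77r$ measurements it recovers all codewords simultaneously. The constant $2e\ln 2$ is optimal: below it, every black-box decoder needs exponentially many calls to some code. We also find the optimal constant for a fixed signal and failure probability $2^{-\beta r}$, for every $\beta\ge 2\ln2-1$. The constant $2$ is optimal among decoders that tolerate the deletion of wrong codewords.

## 1. Setting and previous results

Let $C\subset\mathbb R^n$ be a codebook with $|C|\le 2^r$, where $r$ is a positive integer. As in [1], encoding and then decoding a vector $s$ returns a nearest codeword $P(s)$. We observe $y=Ax+z$, where $x$ is within distance $\delta$ of a codeword $c_*$. Unless stated otherwise, $A\in\mathbb R^{m\times n}$ has independent $N(0,1/m)$ entries and $z\sim N(0,\sigma^2I/m)$ is independent of $A$. Thus $\sigma$ is the ratio $\sigma_z/\sigma_a$ of [1]. All norms are Euclidean.

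The main theorem of [1] concerns the iteration $x^{k+1}=P(x^k+A^T(y-Ax^k))$, called C-GD. It states that if $\beta>0$ and $m\ge(80+40\beta)r$, then with probability at least $1-2\cdot2^{-\beta r}$,
$$
\|x^{k+1}-c_*\|\le 0.9\|x^k-c_*\|+2\big(2+\sqrt{n/m}\big)^2\delta+O_\beta\big(\sigma\sqrt{r/m}\big).
$$

The best other explicit bounds that I know are the following.

- Oymak, Recht and Soltanolkotabi [2] prove linear convergence of projected gradient descent on a nonconvex set from about $32\omega^2$ measurements, where $\omega$ is the Gaussian width of the descent cone. For a codebook, $\omega^2\le 2r\ln2$. This gives about $44.4r$ measurements for a fixed signal.
- Peng, Jalali and Yuan [3] obtain about $40k\log(1/\delta)$ measurements for Lipschitz generative models with $k$ inputs. This is about 40 measurements per bit of the quantized input.

Exhaustive search over $C$ needs only $O(r/\log(1/\delta))$ measurements [4]. The authors of [1] ask whether the loss of the factor $\log(1/\delta)$ is an artifact of their proof or the price of efficiency.

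## 2. New results

### The algorithm

We lengthen the gradient step and damp the update. Start from any $x^0\in C$ and set
$$
s^k=x^k+L\,A^T(y-Ax^k),\qquad c^k=P(s^k),\qquad x^{k+1}=(1-\gamma)x^k+\gamma c^k. \tag{1}
$$
C-GD is the case $L=\gamma=1$. Each iteration still uses one call to the code and two matrix–vector products.

We need less than exact projection. Call a run of (1) *admissible for $c_*$* if each $c^k$ is any codeword satisfying
$$
\|c^k-s^k\|\le\|c_*-s^k\|. \tag{2}
$$
A run that uses $P$ is admissible for every $c_*\in C$.

### The thresholds

For $\beta\ge0$, let $a_\beta\ge1$ solve $a\ln a-a+1=\beta$. Put $\beta_0=2\ln2-1\approx0.386$, so that $a_{\beta_0}=2$. Define
$$
\Lambda_0(\beta)=2a_\beta\ln2,\qquad
\Lambda(\beta)=\begin{cases}2(1+\beta),&\beta\le\beta_0,\\ \Lambda_0(\beta),&\beta\ge\beta_0.\end{cases}
$$
Then $2\le\Lambda(\beta)\le2+2\beta$, with $\Lambda(0)=2$ and $\Lambda(1)=2e\ln2$.

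**Theorem 1 (recovery).** Fix $\beta\ge0$ and $\varepsilon\in(0,1]$. There are $L,K\ge1$ and $\gamma,\rho\in(0,1)$, depending only on $\beta$ and $\varepsilon$, with the following properties. Let $n$ be arbitrary, $|C|\le2^r$, $c_*\in C$, and
$$
m\ge(1+\varepsilon)\Lambda(\beta)\,r .
$$

(i) With probability at least $1-K2^{-(\beta+\varepsilon/4)r}$, for every $y\in\mathbb R^m$, every run admissible for $c_*$, and every $k$,
$$
\|x^k-c_*\|\le K\rho^k\|x^0-c_*\|+K\|y-Ac_*\|.
$$

(ii) Fix $x$ with $\|x-c_*\|\le\delta$, and let $y=Ax+z$. With the same probability, every run admissible for $c_*$ satisfies, for every $k$,
$$
\|x^k-x\|\le K\rho^k\|x^0-c_*\|+K\big(\delta+\sigma\sqrt{r/m}\big).
$$

(iii) Take $\beta=1$, so that $m\ge(1+\varepsilon)(2e\ln2)r$. With probability at least $1-K2^{-\varepsilon r/4}$, the bound in (i) holds for all $c_*\in C$ simultaneously.

A *black-box decoder* receives $A$, $y$ and $r$, and outputs an estimate $\hat x$. It has a random seed and unlimited computing power. It learns about the code only through adaptive queries to the exact nearest-codeword map, with ties broken lexicographically.

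**Theorem 2 (lower bounds).** Fix $\beta\ge0$ and $\varepsilon\in(0,1)$. There is $\kappa>0$ such that the following holds as $r\to\infty$ and $n/r\to\infty$. Take *any* distribution of $m\times n$ matrices $A$ and any black-box decoder making at most $2^{\kappa r}$ queries. Say that the decoder *fails on $x$* if, given $y=Ax$, its output satisfies $\|\hat x-x\|>\kappa\|x\|$.

(a) If $m\le(1-\varepsilon)\Lambda_0(\beta)r$, there are a codebook $C$ with $|C|\le2^r$ and a codeword $x$ on which the decoder fails with probability at least $(1-o(1))2^{-\beta r}$.

(b) If $m\le(1-\varepsilon)(2e\ln2)r$, there is a codebook $C$ with $|C|\le2^r$ such that, with probability $1-o(1)$, the decoder fails on some codeword.

(c) Suppose that, after $A$ is drawn, an adversary may delete codewords other than $x$, and queries are answered from the remaining code. Then the conclusion of (a) holds whenever $m\le(1-\varepsilon)\Lambda(\beta)r$.

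The probabilities in Theorem 2 are over $A$ and the seed. The codebook, and the signal in (a) and (c), are fixed before $A$ is drawn.

To compare the theorems, take $x\in C$ and $x^0=P(0)$, so that $\|x^0-x\|\le2\|x\|$. Above the threshold, Theorem 1 reaches any fixed relative accuracy with $O(1)$ queries. It also tolerates the deletions in (c), because they preserve (2). The resulting numbers of measurements per bit are as follows.

| Guarantee | Previously sufficient | Sufficient here | Necessary |
|---|---|---|---|
| All codewords at once | $80$ (proof in [1]) | $2e\ln2\approx3.77$ | $2e\ln2$ |
| Fixed signal, failure $2^{-\beta r}$, $\beta\ge\beta_0$ | $80+40\beta$ | $2a_\beta\ln2$ | $2a_\beta\ln2$ |
| Fixed signal, failure $o(1)$, with deletions | $44.4$ | $2$ | $2$ |
| Fixed signal, failure $o(1)$, no deletions | $44.4$ | $2$ | $2\ln2\approx1.39$ |

For $N$ codewords, the uniform threshold is $2e\ln N$. The constant $2e$ also appears in the Donoho–Tanner strong threshold for $\ell_1$ recovery of very sparse vectors [5]. Here it suffices for every finite set, and no black-box method improves it. Section 6 shows that the factor $\log(1/\delta)$ questioned in [1] is unavoidable for black-box decoders.

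**Limitations.** Without deletions and for $\beta<\beta_0$, the optimal constant is only shown to lie between $\Lambda_0(\beta)$ and $2(1+\beta)$. The lower bounds are worst-case over codes and do not cover decoders that inspect the code's internal structure. The constants $\rho$ and $K$ are dimension-free but not optimized, and $\rho$ is closer to $1$ than the $0.9$ of [1]. For fixed $\beta$, the proof gives $1-\rho\asymp\varepsilon^6$ and $K=O(\varepsilon^{-4})$.

### Method and tools

Each iterate of (1) is the mean of a probability distribution on $C$. We show that the variance of this distribution, plus a multiple of the squared measurement residual, is a Lyapunov function.

Variance-penalized mixtures and their optimization by Frank–Wolfe steps appear in $Q$-aggregation [6]. The use of exponential moments in Gordon's inequality is Stojnic's lifting technique [7]. The deleting adversary is in the spirit of semirandom models [8].

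We use two standard results.

**Gordon's inequality [9].** Let $S$ be a nonempty compact set of unit vectors in $\mathbb R^n$. Let $G\in\mathbb R^{m\times n}$, $g\in\mathbb R^n$, $g'\in\mathbb R^m$ and $\zeta\in\mathbb R$ have independent standard normal entries. For every real $t$,
$$
\Pr\Big[\min_{v\in S}\|Gv\|+\zeta\ge t\Big]\ge\Pr\Big[\|g'\|-\max_{v\in S}\langle g,v\rangle\ge t\Big].
$$

**Herbst's argument [10, §5.1].** Let $Z$ be a 1-Lipschitz function of a standard Gaussian vector. Then
$$
\lambda\mapsto\frac1\lambda\ln\mathbb Ee^{\lambda Z}-\frac\lambda2\quad\text{is nonincreasing on }(0,\infty). \tag{3}
$$
Indeed, its derivative is $\operatorname{Ent}(e^{\lambda Z})/(\lambda^2\mathbb Ee^{\lambda Z})-1/2$, which is nonpositive by the Gaussian logarithmic Sobolev inequality. Consequently $\mathbb Ee^{t(Z-\mathbb EZ)}\le e^{t^2/2}$ for real $t$, $\operatorname{Var}Z\le1$, and $\Pr[Z>\mathbb EZ+t]\le e^{-t^2/2}$ for $t\ge0$.

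## 3. A variance inequality

For a probability distribution $\mu$ on $C$ with mean $\bar\mu$, write
$$
h(\mu)=\bar\mu-c_*,\qquad V(\mu)=\mathbb E_{c\sim\mu}\|c-\bar\mu\|^2.
$$
The next result says that if the mean of $\mu$ nearly fits the measurements, then its squared error is smaller than the variance of $\mu$.

**Proposition 3.** Let $|C|\le N$, $c_*\in C$, $a\ge2$, $\theta\in(0,1]$ and $L=2/\theta^2$. Except with probability at most
$$
\big(Ne^{1+\theta m}\big)^{a-1}a^{-m/2},
$$
every distribution $\mu$ on $C$ satisfies
$$
V(\mu)+L\|Ah(\mu)\|^2\ge(1+\theta)\|h(\mu)\|^2. \tag{4}
$$

*Proof.* Let $S$ be the closure of
$$
\big\{h(\mu)/\|h(\mu)\|:\ h(\mu)\ne0,\ V(\mu)\le(1+\theta)\|h(\mu)\|^2\big\}.
$$
If $S$ is empty, (4) always holds. Otherwise put
$$
G=\sqrt m\,A,\quad Z=\max_{v\in S}\langle g,v\rangle,\quad \chi=\|g'\|,\quad \lambda_0=\sqrt{m/a},\quad \lambda=(a-1)\lambda_0.
$$
Since $a\ge2$, we have $\lambda\ge\lambda_0$.

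*Step 1: comparison.* If (4) fails for some $\mu$, then $\min_{v\in S}\|Gv\|\le\theta\sqrt m$, because $(1+\theta)/L\le\theta^2$. Apply Gordon's inequality to the decreasing function $t\mapsto e^{-\lambda t}$:
$$
e^{\lambda^2/2}\,\mathbb Ee^{-\lambda\min_S\|Gv\|}\le\mathbb Ee^{-\lambda\chi}\;\mathbb Ee^{\lambda Z}.
$$
By Markov's inequality, the failure probability $p$ satisfies
$$
p\le e^{\lambda\theta\sqrt m}\cdot\mathbb Ee^{-\lambda\chi}\cdot e^{-\lambda^2/2}\,\mathbb Ee^{\lambda Z}. \tag{5}
$$

*Step 2: the maximum.* Let $u_c=(c-c_*)/\|c-c_*\|$ for $c\ne c_*$, and let $u_{c_*}=0$. Put $M=\max_{c\in C}\langle g,u_c\rangle\ge0$. For each $\mu$ in the definition of $S$,
$$
\langle g,h(\mu)\rangle\le M\,\mathbb E_\mu\|c-c_*\|\le M\sqrt{\|h(\mu)\|^2+V(\mu)}\le M\sqrt{2+\theta}\,\|h(\mu)\|.
$$
Hence $Z\le\sqrt{2+\theta}\,M$. Bounding a maximum of exponentials by their sum gives $\mathbb Ee^{\lambda_0Z}\le Ne^{(2+\theta)\lambda_0^2/2}$.

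The function $Z$ is 1-Lipschitz in $g$, so (3) transfers this estimate from $\lambda_0$ to $\lambda$:
$$
\ln\mathbb Ee^{\lambda Z}-\frac{\lambda^2}2
\le\frac\lambda{\lambda_0}\Big(\ln\mathbb Ee^{\lambda_0Z}-\frac{\lambda_0^2}2\Big)
\le(a-1)\Big(\ln N+\frac{(1+\theta)m}{2a}\Big). \tag{6}
$$

*Step 3: the norm.* Let $q=1-1/a$, so that $\lambda/\sqrt a=q\sqrt m$. Substituting $g'\mapsto g'/\sqrt a$ in the Gaussian integral gives
$$
\mathbb Ee^{-\lambda\chi}=a^{-m/2}\,\mathbb Ee^{q\chi^2/2-q\sqrt m\chi}
=a^{-m/2}e^{-qm/2}\,\mathbb Ee^{q(\chi-\sqrt m)^2/2}.
$$
Put $\Delta=\mathbb E\chi-\sqrt m$. Since $\mathbb E\chi^2=m$ and $\operatorname{Var}\chi\le1$, we have $|\Delta|\le1$. Using the independent standard normal $\zeta$ and the fact that $\chi$ is 1-Lipschitz,
$$
\mathbb Ee^{q(\chi-\sqrt m)^2/2}
=\mathbb Ee^{\sqrt q\,\zeta(\chi-\sqrt m)}
\le\mathbb Ee^{q\zeta^2/2+\sqrt q\,\Delta\zeta}
=\sqrt a\,e^{(a-1)\Delta^2/2}\le e^{a-1}.
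$$
Therefore
$$
\ln\mathbb Ee^{-\lambda\chi}\le-\frac m2\ln a-\frac{(a-1)m}{2a}+(a-1). \tag{7}
$$

Insert (6) and (7) into (5). The terms $(a-1)m/(2a)$ cancel, leaving
$$
\ln p\le(a-1)\Big[\ln N+1+\theta m\Big(\frac1{\sqrt a}+\frac1{2a}\Big)\Big]-\frac m2\ln a.
$$
Finally, $1/\sqrt a+1/(2a)<1$ for $a\ge2$. ∎

## 4. Convergence

The following lemma is deterministic.

**Lemma 4.** Let $\theta\in(0,1]$, $L,b\ge1$ and $\nu\ge0$. Put $w=y-Ac_*$. Suppose that (4) holds for all $\mu$, and that
$$
\|Au\|\le b\|u\|,\qquad\langle w,Au\rangle\le\nu\|u\|\qquad\text{for all }u\in C-c_*. \tag{8}
$$
Take $\gamma=\theta/(160L^2b^4)$. Then every run of (1) admissible for $c_*$ satisfies
$$
\|x^k-c_*\|^2\le Lb^2\Big(1-\frac{\gamma\theta}4\Big)^k\|x^0-c_*\|^2+\frac{8L\nu^2}{\gamma\theta}.
$$

*Proof.* Let $\mu_0$ be the point mass at $x^0$. Let $\mu_{k+1}$ be the mixture of $\mu_k$, with weight $1-\gamma$, and the point mass at $c^k$, with weight $\gamma$. Then $\bar\mu_k=x^k$. Define
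$$
F_k=V(\mu_k)+L\|A(x^k-c_*)\|^2.
$$
Fix $k$ and write $h=x^k-c_*$ and $u=c^k-c_*$. By (4),
$$
\|h\|^2\le\frac{F_k}{1+\theta}\le\Big(1-\frac\theta2\Big)F_k. \tag{9}
$$

Condition (2) says that $\|u\|^2\le2\langle u,s^k-c_*\rangle$. Since $s^k-c_*=h-LA^TAh+LA^Tw$, we obtain
$$
\|u\|^2\le2\langle u,h\rangle-2L\langle Au,Ah\rangle+2L\nu\|u\|. \tag{10}
$$
We use (10) in two ways. Rearranging it gives
$$
\|u-h\|^2+2L\langle Au,Ah\rangle\le\|h\|^2+2L\nu\|u\|. \tag{11}
$$
Applying Cauchy–Schwarz to it gives
$$
\|u\|\le2\|h\|+2Lb\|Ah\|+2L\nu\le4b\sqrt{LF_k}+2L\nu,
$$
and hence
$$
\|u\|^2\le20b^2L\,(F_k+L\nu^2). \tag{12}
$$

The variance of the new mixture is $(1-\gamma)V(\mu_k)+\gamma(1-\gamma)\|u-h\|^2$. Its error vector is $(1-\gamma)h+\gamma u$. Therefore, by (11),
$$
\begin{aligned}
F_{k+1}&=(1-\gamma)V(\mu_k)+(1-\gamma)^2L\|Ah\|^2+\gamma^2L\|Au\|^2\\
&\qquad+\gamma(1-\gamma)\big[\|u-h\|^2+2L\langle Au,Ah\rangle\big]\\
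&\le(1-\gamma)F_k+\gamma\|h\|^2+2\gamma L\nu\|u\|+\gamma^2Lb^2\|u\|^2.
\end{aligned}
$$
Now use $2\gamma L\nu\|u\|\le L\nu^2+\gamma^2Lb^2\|u\|^2$, together with (9) and (12):
$$
F_{k+1}\le\Big(1-\frac{\gamma\theta}2\Big)F_k+L\nu^2+40\gamma^2L^2b^4(F_k+L\nu^2).
$$
Since $40\gamma^2L^2b^4=\gamma\theta/4$, this gives
$$
F_{k+1}\le\Big(1-\frac{\gamma\theta}4\Big)F_k+2L\nu^2.
$$
Iterate this inequality, and use $F_0\le Lb^2\|x^0-c_*\|^2$ and $\|x^k-c_*\|^2\le F_k$. ∎

**Proof of Theorem 1.** Put $R=r\ln2$ and $a=\max(2,a_\beta)$. In both cases of its definition,
$$
\Lambda(\beta)=\frac{2(a-1+\beta)}{\log_2a}.
$$
The hypothesis on $m$ therefore gives
$$
(a-1+\beta)R\le\frac{m\ln a}{2(1+\varepsilon)}\le\Big(\frac12-\frac\varepsilon4\Big)m\ln a.
$$
Choose $\theta=\varepsilon\ln a/(8(a-1))\le1/8$ and $L=2/\theta^2$. By Proposition 3 with $N=2^r$, property (4) fails with probability at most
$$
e^{a-1}\,2^{-\beta r}e^{-\varepsilon m(\ln a)/8}\le e^{a-1}\,2^{-(\beta+\varepsilon/4)r}.
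$$
Here we used $m\ge2r$ and $a\ge2$.

Let $b=1+\sqrt{2+\beta}$. For any fixed vector $v$, Gaussian concentration gives
$$
\Pr\big[\|Av\|>b\|v\|\big]\le e^{-(2+\beta)m/2}\le2^{-(2+\beta)r}. \tag{13}
$$
Thus the first condition in (8) fails with probability at most $2^{-(1+\beta)r}$. When it holds, the second condition holds for every $y$ with $\nu=b\|y-Ac_*\|$. Lemma 4 proves (i), with $\rho=(1-\gamma\theta/4)^{1/2}$.

For (ii), we have $w=A(x-c_*)+z$. By (13), $\|A(x-c_*)\|\le b\delta$ except with probability $2^{-(2+\beta)r}$. Condition on $A$ and take a union bound over $C$. Except with probability $2^{-(1+\beta)r}$,
$$
\langle z,Au\rangle\le\sigma\sqrt{2(2+\beta)R/m}\;\|Au\|\qquad\text{for all }u\in C-c_*.
$$
So (8) holds with $\nu=b^2\delta+b\sigma\sqrt{2(2+\beta)R/m}$. Lemma 4 and the triangle inequality give (ii).

Part (iii) follows from (i) by a union bound over the at most $2^r$ choices of $c_*$. ∎

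## 5. Lower bounds

We surround the signal with decoy codewords so that the nearest-codeword map never reveals it.

Let $d=\min(n,r^2)$, so that $d/r\to\infty$. Our codes lie in the first $d$ coordinates. The other coordinates of a query do not affect its answer, and the other coordinates of an output only increase its error. We may therefore work in $\mathbb R^d$.

By appending zero rows to $A$, we may assume that $m$ is the largest integer allowed by the hypothesis. In particular, $m=\Theta(r)=o(d)$. For each $A$, fix an $m$-dimensional subspace $E$ containing its row space, and let $\Pi$ be the orthogonal projection onto $E$. Again write $R=r\ln2$.

### Two lemmas

The first lemma is a standard random covering argument.

**Lemma 5 (decoys).** Let $s=\Theta(\sqrt r)$. For large $r$ there is a set $D\subset\mathbb R^d$ such that
$$
\ln|D|\le\frac{s^2}2+o(r),\qquad
\max_{p\in D}\|p\|\le\sqrt d-\sqrt r,\qquad
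\max_{p\in D}\langle w,p\rangle\ge s\|w\|\ \text{ for all }w\in\mathbb R^d.
$$

*Proof.* Put $B=\sqrt d+3s$, $\omega=(\sqrt d-\sqrt r)/B=1-o(1)$ and $t=s/\omega$. For large $r$ we have $t+2\le3s$. Draw $\lceil d^2e^{(t+2)^2/2}\rceil$ independent standard Gaussian vectors, and keep those of norm at most $B$.

Fix a unit vector $w$. With probability at least $\frac16e^{-(t+2)^2/2}$, a standard Gaussian vector has its component along $w$ in $[t+1,t+2]$ and its orthogonal component of norm at most $\sqrt d$. Such a vector is kept. So, except with probability $e^{-d^2/6}$, some kept vector has inner product at least $t+1$ with $w$.

The unit sphere has a $(1/B)$-net of size at most $(1+2B)^d=e^{o(d^2)}$. Hence some outcome works for every point of the net. For that outcome, every unit vector has inner product at least $t$ with a kept vector. Multiply the kept vectors by $\omega$ to obtain $D$. The size bound follows from $t=(1+o(1))s$ and $d\le r^2$. ∎

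**Lemma 6 (hiding).** Let $s$ and $D$ be as in Lemma 5, and let $\eta>0$ be a constant. Fix:

- the matrix $A$, a center $p_0\in\mathbb R^d$ and a scale $\tau>0$;
- a finite set $C'\supseteq p_0+\tau D$;
- a vector $v\in E$ with $\|v\|\le s-\eta\sqrt r$.

Let $\xi$ be a standard Gaussian vector in $E^\perp$, and put $x=p_0+\tau(v+\xi)$. A decoder that receives $y=Ax$ and makes at most $e^{\eta^2r/4}$ queries to the code $C'\cup\{x\}$ satisfies
$$
\|\hat x-x\|\ge0.9\,\tau\sqrt d
$$
with probability $1-o(1)$, uniformly in the fixed data.

*Proof.* For any fixed $f\in\mathbb R^d$, the variable $\|\xi-f\|$ has second moment at least $d-m$ and variance at most $1$. Its mean is therefore at least $\sqrt{d-m-1}=\sqrt d-o(\sqrt r)$. By Chebyshev's inequality, uniformly in $f$,
$$
\Pr\big[\|\xi-f\|>\sqrt d-\sqrt r\big]=1-o(1). \tag{14}
$$

Fix the decoder's seed. The data $y=A(p_0+\tau v)$ do not depend on $\xi$. Consider a reference run with these data in which queries are answered from $C'$, stopping it with output $0$ if it would exceed the query budget. Write its queries as $p_0+\tau w_j$ and its output as $\hat x'$. None of these depends on $\xi$.

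By a union bound, with probability at least $1-e^{-\eta^2r/4}$ we have $\langle w_j,\xi\rangle\le\eta\sqrt r\|w_j\|$ for all $j$. By (14), with probability $1-o(1)$ we also have $\|v+\xi\|>\sqrt d-\sqrt r$. On these events, for each $j$, Lemma 5 provides $p\in D$ with
$$
\langle w_j,p\rangle\ge s\|w_j\|\ge\langle w_j,v+\xi\rangle
\qquad\text{and}\qquad\|p\|<\|v+\xi\|.
$$
Thus $p_0+\tau p$ is strictly closer to the $j$th query than $x$ is.

Adding $x$ to the code therefore changes none of the answers. By induction, the actual run equals the reference run, so $\hat x=\hat x'$. Apply (14) with $f=(\hat x'-p_0)/\tau-v$. ∎

### Proof of Theorem 2

Cramér's theorem gives, for fixed $a>1$,
$$
\Pr[\chi_m^2\le m/a]=\exp\Big(-\frac m{2a}(a\ln a-a+1)+o(m)\Big). \tag{15}
$$
Each signal below is a standard Gaussian vector in $\mathbb R^d$. Its norm exceeds $1.1\sqrt d$ with probability at most $e^{-d/200}$. Since $d/r\to\infty$, this is $o(2^{-\beta r})$ even after a union bound over $2^r$ signals. So it suffices to bound the error below by a constant multiple of $\sqrt d$, and then take $\kappa$ small enough.

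**(a)** Here $m=\lfloor2(1-\varepsilon)a_\beta R\rfloor$. Take $D$ from Lemma 5 with $s^2=(2-\varepsilon)R$. Then $|D|\le2^{r-1}$ for large $r$.

Let $x$ be standard Gaussian and independent of $A$, and let $C=D\cup\{x\}$. Call $x$ *faint* if
$$
\|\Pi x\|^2\le(2-3\varepsilon/2)R.
$$
Equivalently, $\|\Pi x\|\le s-\eta\sqrt r$ for a suitable constant $\eta=\eta(\varepsilon)>0$.

Given $A$, the variable $\|\Pi x\|^2$ has law $\chi_m^2$. If $\beta=0$, then $m\le(2-2\varepsilon)R$, so $x$ is faint with probability $1-o(1)$. If $\beta>0$, then (15) with $a=a_\beta$ gives
$$
\Pr[x\text{ is faint}\mid A]\ge2^{-(1-\varepsilon)\beta r-o(r)}. \tag{16}
$$
In both cases the probability is at least $(1-o(1))2^{-\beta r}$.

Condition on $A$ and on a faint value of $\Pi x$. Lemma 6 applies with $p_0=0$, $\tau=1$ and $C'=D$. The error is at least $0.9\sqrt d$ with conditional probability $1-o(1)$. Averaging over $x$ yields a fixed $x$, and hence a fixed code, with the required failure probability.

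**(b)** Use the parameters of (a) with $\beta=1$, for which $a_\beta=e$. Let
$$
C=D\cup\{x_1,\dots,x_M\},\qquad M=2^{r-1},
$$
where the $x_j$ are independent standard Gaussian vectors. By (16), with probability $1-o(1)$ some $x_j$ is faint. Let $i$ be the first such index.

Condition on $A$ and all the projections $\Pi x_j$, which determine $i$. Condition also on all $x_j$ with $j\ne i$. The component of $x_i$ in $E^\perp$ is still standard Gaussian. Lemma 6, with $C'=D\cup\{x_j:j\ne i\}$, shows that the error on $x_i$ is at least $0.9\sqrt d$ with probability $1-o(1)$. Averaging yields a fixed code.

**(c)** For $\beta\ge\beta_0$ this is (a). Suppose $\beta<\beta_0$. Then
$$
m=\lfloor2(1-\varepsilon)(1+\beta)r\rfloor\le4(1-\varepsilon)R<3r.
$$
Take $D$ from Lemma 5 with $s^2=m/2+\varepsilon R$. It satisfies
$$
\ln|D|\le\frac m4+\frac{\varepsilon R}2+o(r)\le\Big(1-\frac\varepsilon2\Big)R+o(r).
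$$
Let $M=\lfloor2^{r-1}/|D|\rfloor$, which tends to infinity. Choose a constant $\eta\in(0,1)$ with $s-\sqrt{m/2}\ge3\eta\sqrt r$, and put $\bar\eta=\sqrt{1-\eta^2}$.

Draw independent standard Gaussian vectors $x,g_1,\dots,g_M$, and define
$$
p_j=\bar\eta(\bar\eta x+\eta g_j),\qquad f_j=\eta x-\bar\eta g_j,\qquad
C=\{x\}\cup\bigcup_{j\le M}(p_j+\eta D).
$$
Then $|C|\le2^r$. For each $j$ we have $x=p_j+\eta f_j$, and $f_j$ is standard Gaussian and independent of $p_j$.

Call $j$ *good* if $\|\Pi g_j\|^2\le m/2$. Given $A$, these events are independent and have a common probability $\pi$. By (15) with $a=2$,
$$
\ln(M\pi)\ge R-\frac m4-\frac{\varepsilon R}2-\frac m4(2\ln2-1)-o(r)
\ge-\beta R+\frac{\varepsilon R}2-o(r).
$$
So a good index exists with probability at least
$$
1-e^{-M\pi}\ge\frac{M\pi}{1+M\pi}\ge(1-o(1))2^{-\beta r}.
$$
Independently of this, $\|\Pi x\|\le2\sqrt r$ with probability $1-o(1)$, because $m<3r$.

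The adversary takes the first good index $i$, if there is one, and keeps only $\{x\}\cup(p_i+\eta D)$. On the two events just described,
$$
\|\Pi f_i\|\le2\eta\sqrt r+\sqrt{m/2}\le s-\eta\sqrt r.
$$
Condition on $A$, $\Pi x$ and all $\Pi g_j$, which determine $i$, and then on $p_i$. The component of $f_i$ in $E^\perp$ remains standard Gaussian.

Apply Lemma 6 with center $p_i$, scale $\eta$, $v=\Pi f_i$ and $C'=p_i+\eta D$. The error is at least $0.9\eta\sqrt d$ with conditional probability $1-o(1)$. Averaging over $x,g_1,\dots,g_M$ fixes the code and the signal. ∎

## 6. The logarithmic gap is unavoidable

We now answer the question of [1] for black-box decoders, even when they may use a whole family of codes at different rates.

Fix $\delta_0\in(0,1)$. Take the code constructed for Theorem 2(a) with $\beta=0$, and scale it by $\delta_0/(1.1\sqrt d)$. It then lies in the ball of radius $\delta_0$, and the error guaranteed by the proof exceeds $\delta_0/2$.

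Regard this codebook $C$ as the signal class. Compress it with the code $\{0\}$ at distortions $\delta\ge\delta_0$, and with $C$ itself at distortions $\delta<\delta_0$. The rate–distortion function of this family satisfies
$$
r(\delta)\le\alpha\log_2(1/\delta)\quad\text{for all }\delta\in(0,1),
\qquad\text{where }\alpha=\frac r{\log_2(1/\delta_0)}.
$$

Exhaustive search therefore reaches arbitrarily small error from $O(\alpha)$ measurements [4]. Queries to the code $\{0\}$ carry no information, so Theorem 2(a) applies to a decoder with access to the whole family. To guarantee error at most $\delta_0/2$ with $2^{o(r)}$ queries, such a decoder needs at least
$$
(2\ln2-o(1))\,r=(2-o(1))\,\alpha\ln(1/\delta_0)
$$
measurements. Thus the logarithmic factor cannot be removed by any efficient method that uses the codes only as black boxes.
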